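\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newfont{\cyr}{wncyr10 scaled 1100}
\newcommand{\Sha}{\mbox{\cyr{X}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak f}
\newcommand{\sfb}{\mathsf b}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
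\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}

\begin{document}

\title[Shafarevich--Tate groups with prescribed structure]{Anticyclotomic Shafarevich--Tate groups\\with prescribed structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of anticyclotomic Iwasawa theory for modules whose characteristic ideal is prime to $p$ and to the cyclotomic polynomials. Fix a non-CM elliptic curve $E/\Q$ of analytic rank $e\leq1$ over an imaginary quadratic field $k$, and a prime $p$ outside an explicit set of density zero. For such a module $Y$ over the Iwasawa algebra $\Lambda$, we prove that $\Lambda^e\oplus Y$ is isomorphic to the dual Selmer group of $E$ over an anticyclotomic $\Z_p$-extension of some CM field $kF$, with $F$ inside a Galois $p$-extension of $\Q$, if and only if $Y$ is presented by an alternating matrix satisfying the functional equation. In particular, within this class, every characteristic ideal and every sequence of higher Fitting ideals (up to ideals of height $2$) allowed by duality occurs for the single curve $E$.
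\end{abstract}

\maketitle

\section{Introduction}

The study of Selmer groups of elliptic curves over anticyclotomic $\Z_p$-extensions goes back to conjectures of Mazur (\cite{Maz}) and Perrin-Riou (\cite{PR}). By work of Bertolini (\cite{Be}), Cornut (\cite{Co}), Vatsal (\cite{Va}), Bertolini--Darmon (\cite{BD}), Howard (\cite{Ho1}, \cite{Ho2}) and Nekov\'a\v{r} (\cite{Ne}), over an imaginary quadratic field the Pontryagin dual of such a group is, under mild assumptions, pseudo-isomorphic to $\Lambda^e\oplus M\oplus M$. Here $M$ is a torsion module over the Iwasawa algebra $\Lambda$, while $e=0$ in the definite case and $e=1$ in the indefinite case. Recently, Da Ronche--Longo--Vigni (\cite{DLV}) expressed the higher Fitting ideals of the torsion part, up to ideals of height $2$, in terms of bipartite Euler systems; this determines $M$ up to pseudo-isomorphism.

These results compute $M$, but they do not say which modules can arise. One may ask whether the zeros of its characteristic power series are constrained by anything other than the functional equation, whether they can be multiple, and whether the higher Fitting ideals obey relations that duality does not explain. The goal of this paper is to answer these questions when the base is allowed to be a CM field. We show that, away from $p$ and the cyclotomic polynomials, duality is the only constraint. This holds up to isomorphism, and for a \emph{fixed} elliptic curve.

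Let $E$ be an elliptic curve over $\Q$ of conductor $N$, let $k$ be an imaginary quadratic field and let $p\geq5$ be a prime of good ordinary reduction for $E$ that divides neither the discriminant nor the class number of $k$. We assume throughout that
\begin{itemize}
\item the representation of $G_\Q$ on $E[p]$ is surjective;
\item $E(k_w)[p]=0$ for all primes $w\mid N$ of $k$;
\item the reduction of $E$ has no point of order $p$ over the residue field of any $w\mid p$;
\item $e:=\dim_{\F_p}\Sel_p(E/k)$ is $0$ or $1$.
\end{itemize}
If $E$ has no complex multiplication and $L(E/k,s)$ vanishes to order at most $1$ at $s=1$, then all these conditions hold for a set of primes $p$ of density $1$, by theorems of Gross--Zagier, Kolyvagin and Serre (\cite{GZ}, \cite{Ko}, \cite{Se1}, \cite{Se2}).

The letter $F$ always denotes a subfield of a finite Galois $p$-extension of $\Q$. Thus $F$ is totally real and $K:=kF$ is a CM field. A $\Z_p^r$-extension $K_\infty/K$ is \emph{anticyclotomic} if it is Galois over $F$ and $\Gal(K/F)$ acts on $\Gal(K_\infty/K)$ by inversion. We write $X(K_\infty)$ for the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)$. Fix a group $\Gamma\simeq\Z_p$ with topological generator $\gamma$, set $\Lambda:=\Z_p[\![\Gamma]\!]$ and let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$. A \emph{tower} is an anticyclotomic $\Z_p$-extension $K_\infty/K$ of some $K=kF$, together with an isomorphism $\Gal(K_\infty/K)\simeq\Gamma$.

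Call a square matrix $A$ over $\Lambda$ \emph{balanced} if
\[
A^\top=-A,\qquad \iota(A)=DAD
\]
for a diagonal matrix $D$ with entries $\pm1$. A $\Lambda$-module is \emph{symplectic} if it is the cokernel of a balanced matrix. A $\Lambda$-module $Y$ is \emph{regular} if it is finitely generated over $\Z_p$ and $Y/(\gamma^{p^m}-1)Y$ is finite for all $m\geq0$. In the definite case, we prove

\begin{itheorem}\label{thmA}
Suppose $e=0$ and let $Y$ be a regular $\Lambda$-module. There is a tower $K_\infty/K$ such that $X(K_\infty)\simeq Y$ if and only if $Y$ is symplectic. For such a tower, $Y$ is the Pontryagin dual of $\Sha(E/K_\infty)[p^\infty]$.
\end{itheorem}

In the indefinite case, the Shafarevich--Tate group considered in \cite{DLV} is the dual of the torsion submodule of $X(K_\infty)$, and our result reads as follows.

\begin{itheorem}\label{thmB}
Suppose $e=1$ and let $Y$ be a regular $\Lambda$-module. There is a tower $K_\infty/K$ such that $X(K_\infty)\simeq\Lambda\oplus Y$ if and only if $Y$ is symplectic.
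\end{itheorem}

Writing $\sim$ for pseudo-isomorphism, we obtain a converse to the structure theorem recalled above.

\begin{icorollary}\label{corC}
Let $Y$ be a regular $\Lambda$-module. There is a tower with $X(K_\infty)\sim\Lambda^e\oplus Y$ if and only if $Y\sim M\oplus M$ for a module $M$ such that $M\sim M^\iota$. More precisely, let $f_1\mid\dots\mid f_l$ be elements of $\Lambda$ that are prime to $p$ and to all the $\gamma^{p^m}-1$ and satisfy $(\iota(f_i))=(f_i)$. Then there is a tower such that
\[
X(K_\infty)\simeq\Lambda^e\oplus\bigoplus_{i=1}^l\bigl(\Lambda/(f_i)\bigr)^2 .
\]
\end{icorollary}

For the last tower, $\Fitt_{2i}\bigl(X(K_\infty)_{\mathrm{tors}}\bigr)=(f_1\cdots f_{l-i})^2$ for $0\leq i\leq l$. Notice also that every principal unit of $\overline\Q_p$ other than a root of unity occurs as an eigenvalue of $\gamma$ on some $X(K_\infty)_{\mathrm{tors}}\otimes\overline\Q_p$, with Jordan blocks of any prescribed size.

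A few remarks on the scope of these results are in order. The field $K$ depends on $Y$, and we prove nothing new about the unique anticyclotomic $\Z_p$-extension of $k$. We do not realize modules with positive $\mu$-invariant or with cyclotomic factors; the latter would require producing extra Selmer corank at a finite layer. Outside the regular case we only have the following approximation theorem, which is also the main step towards Theorems \ref{thmA} and \ref{thmB}. Balanced matrices over $\Lambda_r:=\Z_p[\![\Z_p^r]\!]$ are defined as over $\Lambda$.

\begin{itheorem}\label{thmD}
Let $A$ be a balanced matrix over $\Lambda_r$ whose image under the augmentation has corank $e$ over $\Q_p$, and let $\fa$ be an open ideal of $\Lambda_r$. There is an anticyclotomic $\Z_p^r$-extension $K_\infty$ of some $K=kF$ such that $X(K_\infty)\otimes\Lambda_r/\fa\simeq\coker(A)\otimes\Lambda_r/\fa$.
\end{itheorem}

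Let us outline the proof. The Selmer group is presented by a matrix whose rows and columns are indexed by suitable primes, and the Chebotarev theorem controls the entries below the diagonal when a prime is added. Since $E$ is fixed, level raising is not available; instead, we pass to extensions of degree $p$ ramified at these primes. This acts on the matrix through a trace on the group ring of a wreath product (Proposition \ref{cover}), but it also brings in terms that Chebotarev does not control. We make the controlled part a non-commutative polynomial in very many variables and prove that the outcome is equidistributed whatever the remaining terms are (Proposition \ref{equi}). This gives Theorem \ref{thmD}. Finally, we apply it to a family of deformations of the desired matrix, and move a $\Z_p$-extension inside the resulting $\Z_p^r$-extension until the approximation becomes exact (Proposition \ref{hensel}).

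We conclude by commenting on the literature. For class groups, Ozaki realized every \emph{finite} $\Lambda$-module (\cite{Oz}), and Fujii--Ohgi--Ozaki prescribed the $\lambda$-invariant for small $p$ (\cite{FOO}); Kataoka prescribed Iwasawa invariants for coverings of graphs (\cite{Ka}). For elliptic curves, large $\lambda$-invariants can be obtained from Kida's formula (\cite{HM}) or by varying the curve (\cite{Mat}). We know of no earlier result that prescribes an arbitrary admissible characteristic polynomial for the Selmer group of an elliptic curve over a number field. The ``only if'' parts of our theorems are a variant of the skew-Hermitian organizing matrices of Mazur--Rubin (\cite{MR1}), combined with the twist by complex conjugation used by Howard (\cite{Ho1}); the new content is the ``if'' part. Extensions ramified at primes with unipotent Frobenius are used to alter Selmer groups in \cite{MR2}. The uncontrolled terms above are akin to the spins of \cite{FIMR}, and the idea of removing such terms by taking higher differences is due to Smith (\cite{Sm}). Our estimate follows the one of Babai--Nisan--Szegedy for generalized inner products (\cite{BNS}), and Lemma \ref{scholz} is the method of Scholz and Reichardt (\cite[Ch.~2]{Se3}).

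\subsection*{Structure of the paper}
Section \ref{sec2} contains the algebraic results on specialization and equidistribution. In Section \ref{sec3} we attach matrices to Selmer groups and study how they change when a prime is added or the field is enlarged. In Section \ref{sec4} we construct fields for which these matrices are prescribed modulo an open ideal. The results stated above are deduced in Section \ref{sec5}.

\section{Alternating matrices and group rings}\label{sec2}

\subsection{Balanced matrices}
Let $\gamma_1,\dots,\gamma_r$ be the standard basis of $\Z_p^r$, written multiplicatively, and set $\fa_n:=(p^n,\gamma_1^{p^n}-1,\dots,\gamma_r^{p^n}-1)\subset\Lambda_r$. We denote all augmentation maps by $\aug$. The notion of balanced matrix makes sense over $\Lambda_r/\fa_n$ as well. The diagonal entries $\varepsilon_i$ of $D$ are called the \emph{signs}; replacing $D$ with $-D$ does not change the condition. Put $J:=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$.

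\begin{definition}
Let $e'\in\{0,1\}$. A \emph{shape} of corank $e'$ is a block diagonal matrix
\[
A_0=(0)^{\oplus e'}\oplus p^{d_1}J\oplus\dots\oplus p^{d_l}J,\qquad d_1\geq\dots\geq d_l\geq1,\quad l\geq0,
\]
together with signs $\varepsilon_i$ that are constant on each block.
\end{definition}

\begin{lemma}\label{normal}
Let $A$ be balanced over $\Lambda_r$ and suppose that $\aug(A)$ has corank $e'\leq1$. There is a balanced matrix with the same cokernel whose augmentation and signs form a shape of corank $e'$.
\end{lemma}

\begin{proof}
If $A_{ij}$ is a unit, then the Schur complement of the block with indices $i,j$ is balanced and has the same cokernel. So we may assume that $\aug(A)\equiv0\pmod p$. As $\aug(A)=D\aug(A)D$, this matrix is the direct sum of two alternating matrices, one for each sign. Put each of them in normal form over $\Z_p$ and reorder the blocks.
\end{proof}

\subsection{Exact specializations}

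\begin{proposition}\label{hensel}
Let $A$ be a balanced matrix over $\Lambda$ with regular cokernel $Y$. Set $A^\flat:=(0)^{\oplus e}\oplus A$, with any sign for the additional index if $e=1$. There are integers $r\geq0$, $n\geq1$ and a balanced matrix $A^*$ over $\Lambda_{r+1}$, with the same signs and augmentation as $A^\flat$, having the following property. For every balanced $A'$ with these signs such that $A'\equiv A^*\pmod{\fa_n}$, there is a surjection $\pi:\Z_p^{r+1}\to\Gamma$ such that $\coker\bigl(\pi(A')\bigr)\simeq\Lambda^e\oplus Y$.
\end{proposition}

\begin{proof} We divide the proof into three steps.

\texttt{Step 1.} Put $\Delta:=\det(A)$ and $\mathcal R:=\Lambda/(\Delta)$. Then $\iota(\Delta)=\Delta$. Since $Y$ is regular, $\mathcal R$ is free of finite rank over $\Z_p$ and no $\Z_p$-algebra map $\mathcal R\to\overline\Q_p$ sends $\gamma$ to a root of unity. Choose $\kappa$ with $\gamma^{p^\kappa}\in1+p\mathcal R$ and set $\ell:=\log(\gamma^{p^\kappa})\in p\mathcal R$. Then $\ell$ is a unit of $\mathcal R[1/p]$ and $\iota(\ell)=-\ell$.

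Let $D$ be the matrix of signs of $A^\flat$, and let $\mathcal V^\pm$ be the free $\Z_p$-module of alternating matrices $H$ over $\mathcal R$, of the size of $A^\flat$, with $\iota(H)=\pm DHD$. Multiplication by $\ell$ is an isomorphism $\mathcal V^-[1/p]\simeq\mathcal V^+[1/p]$. Lift a basis of $\mathcal V^-$ to alternating matrices $H_1,\dots,H_r$ over $\Lambda$ with $\iota(H_i)=-DH_iD$. Denote the basis of $\Z_p^{r+1}$ by $\gamma_0,\dots,\gamma_r$, embed $\Lambda$ into $\Lambda_{r+1}$ by $\gamma\mapsto\gamma_0$ and define
\[
A^*:=A^\flat+\sum_{i=1}^r\frac{\gamma_i-\gamma_i^{-1}}2\,H_i .
\]
This matrix is balanced and $\aug(A^*)=\aug(A^\flat)$. The linear map $\mathcal L:\Z_p^r\to\mathcal V^+$, $b\mapsto\sum_ib_i\ell H_i$, is injective and its image contains $p^h\mathcal V^+$ for some $h\geq0$. Choose $n\geq\kappa+2h+1$ larger than the valuation of $\aug(\Delta)\neq0$.

\texttt{Step 2.} Let $A'$ be as in the statement. For $b\in\Z_p^r$ define $\pi_b$ by $\gamma_0\mapsto\gamma$ and $\gamma_i\mapsto\gamma^{p^\kappa b_i}$ for $i\geq1$. The image of $\gamma_i$ in $\mathcal R$ is $\exp(b_i\ell)$, so the class of $\pi_b(A')-A^\flat$ in $\mathcal V^+$ is $\mathcal L(b)+\mathcal E(b)$, where
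\[
\mathcal E(b):=\sum_{i=1}^r\bigl(\sinh(b_i\ell)-b_i\ell\bigr)H_i+\pi_b(A'-A^*).
\]
For $f\in\Lambda_{r+1}$ the function $b\mapsto\pi_b(f)\in\mathcal R$ is $1$-Lipschitz, \emph{i.e.}, it preserves congruences modulo every power of $p$. If $f$ is one of the generators of $\fa_n$, and hence if $f$ is any element of $\fa_n$, it is $p^{n-\kappa}$ times a $1$-Lipschitz function with values in $\mathcal R$. Moreover, $\ell^j/j!\in\mathcal R$ for all $j$. Therefore, if $b,b'\in p^{h+1}\Z_p^r$ and $b\equiv b'\pmod{p^j}$, then
\[
\mathcal E(b)\in p^{2h+1}\mathcal V^+,\qquad\mathcal E(b)-\mathcal E(b')\in p^{j+h+1}\mathcal V^+ .
\]
Thus $b\mapsto-\mathcal L^{-1}\mathcal E(b)$ is a contraction of $p^{h+1}\Z_p^r$. For its fixed point $b$ we get
\[
\pi_b(A')=A^\flat+\Delta Z
\]
with $Z$ an alternating matrix over $\Lambda$.

\texttt{Step 3.} Taking augmentations gives $\aug(\Delta)\aug(Z)\equiv0\pmod{p^n}$, so the entries of $Z$ lie in the maximal ideal of $\Lambda$. The block of $\pi_b(A')$ corresponding to $A$ has the form $A''=A\bigl(1+\adj(A)Z'\bigr)$, with $Z'$ a block of $Z$. The second factor is invertible, so $A''$ and $A$ have the same image. This settles the case $e=0$. If $e=1$, then the part of the first column of $\pi_b(A')$ below the diagonal is divisible by $\Delta$, hence is a combination of the columns of $A''$. Clearing it, and performing the same operation on rows, yields the alternating matrix $(0)\oplus A''$.
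\end{proof}

\subsection{Equidistribution in group rings}\label{sec-equi}
From here on, $n\geq1$ is an integer, called the \emph{level}, and $\cO:=\Z/p^n\Z$.

\begin{definition}
A \emph{signed group} is a finite $p$-group $G=G^-\rtimes G^+$, with $G^-$ abelian, endowed with the involution $c$ that inverts $G^-$ and fixes $G^+$. We set $\hat G:=G\rtimes\{1,c\}$.
\end{definition}

Products and $c$-stable subgroups of signed groups are signed. The augmentation ideal of $\cO[G]$ is nilpotent. For a sign $\delta$, a subscript $\delta$ denotes the $\delta$-eigenspace of $c$, and $\pr_\delta:=(1+\delta c)/2$.

Fix a signed group $W$ and an element $t\in W$, and let $I$ be the augmentation ideal of $\cO[W]$. Fix also finite sets $\mathcal A\subset\mathcal B$ and a sign $\delta_\alpha$ for each $\alpha\in\mathcal A$. A map $\Theta:I^{\mathcal B}\to\prod_{\alpha\in\mathcal A}I_{\delta_\alpha}$ is \emph{triangular} if, for all $j\geq1$,
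\[
g\equiv g'\pmod{I^j}\quad\Longrightarrow\quad\Theta_\alpha(g)-\Theta_\alpha(g')\equiv\pm\pr_{\delta_\alpha}(g_\alpha-g'_\alpha)\pmod{I^{j+1}},
\]
where the sign $\pm$ depends only on $\alpha$.

Given a finite set of variables $\mathcal Z=\mathcal Z^+\sqcup\mathcal Z^-$, let $\mathscr F_0$ be the free group on $\mathcal Z$, with $c(\zeta):=\zeta^{\pm1}$ for $\zeta\in\mathcal Z^\pm$, and let $\mathscr F$ be the free group on $\mathcal Z\sqcup\{t\}$. An \emph{assignment} is a map $a:\mathcal Z\to W$ with $a(\mathcal Z^\pm)\subset W^\pm$. Together with $t\mapsto t$, it induces a ring homomorphism $\cO[\mathscr F]\to\cO[W]$, which we write $g\mapsto g(a)$.

\begin{proposition}\label{equi}
There are a set $\mathcal Z$ and elements $f_\alpha\in\cO[\mathscr F_0]_{\delta_\alpha}$ of augmentation $0$, for $\alpha\in\mathcal A$, with the following property. Let $\Theta$ be triangular and let $g=(g_\beta)_{\beta\in\mathcal B}$ be a family of elements of $\cO[\mathscr F]$ of augmentation $0$ such that, for all $\alpha\in\mathcal A$, the difference $g_\alpha-f_\alpha$ lies in the two-sided ideal generated by $t-1$. Then every element of $\prod_\alpha I_{\delta_\alpha}$ is equal to $\Theta(g(a))$ for an assignment $a$ such that $a(\mathcal Z)$ generates $W$.
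\end{proposition}

\begin{proof}
\texttt{Step 1.} Choose $\nu$ with $I^{\nu+1}=0$ and let $L$ be a large integer. For each $\alpha\in\mathcal A$, each word $w=(w_1,\dots,w_j)$ of signs with $1\leq j\leq\nu$ and product $\delta_\alpha$, each $m\in\{1,\dots,L\}$ and each $i\in\{1,\dots,j\}$, introduce a variable $\zeta_{\alpha,w,m,i}$ of sign $w_i$. Add $L$ further variables of each sign. Put $[\zeta]:=\zeta-1$ for $\zeta\in\mathcal Z^+$ and $[\zeta]:=(\zeta-\zeta^{-1})/2$ for $\zeta\in\mathcal Z^-$, and define
\[
f_\alpha:=\sum_{w}\sum_{m=1}^L[\zeta_{\alpha,w,m,1}]\cdots[\zeta_{\alpha,w,m,j}].
\]
Let $a$ be a uniformly random assignment. The probability that $a(\mathcal Z)$ generates $W$ tends to $1$ as $L\to\infty$. So it suffices to show that, for every non-trivial character $\chi=(\chi_\alpha)$ of $\prod_\alpha I_{\delta_\alpha}$, the mean $\mathbb E\,\chi(\Theta(g(a)))$ tends to $0$ uniformly in $\Theta$ and $g$. We may assume that all the signs $\pm$ in the definition of triangularity are $+$.

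\texttt{Step 2.} Let $j$ be maximal such that $\chi$ is non-trivial on $\prod_\alpha(I^j)_{\delta_\alpha}$. Define a character of $I^{\mathcal B}$ by $\chi_0(u):=\prod_\alpha\chi_\alpha(\pr_{\delta_\alpha}u_\alpha)$. By triangularity, $\chi(\Theta(u))\chi_0(u)^{-1}$ depends only on $u$ modulo $I^j$. Expanding this function in characters, we write $\chi\circ\Theta$ as a linear combination, with coefficients of absolute value at most $1$, of characters $\chi'$ of $I^{\mathcal B}$ that agree with $\chi_0$ on $(I^j)^{\mathcal B}$. It remains to bound $\mathbb E\,\chi'(g(a))$ for such a $\chi'$.

The group $I^j/I^{j+1}$ is generated by the products $(h_1-1)\cdots(h_j-1)$ with $h_i\in W^{w_i}$, where $w$ runs over the words of length $j$, and $c$ acts on such a product by $w_1\cdots w_j$. Hence there are $\alpha$ and a word $w$ of length $j$ and product $\delta_\alpha$ such that $\chi_\alpha\circ\pr_{\delta_\alpha}$ is non-trivial on one of the corresponding products. Set
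\[
\vartheta:=\mathbb E\,\chi_\alpha\Bigl(\pr_{\delta_\alpha}\bigl((h_1-h_1')\cdots(h_j-h_j')\bigr)\Bigr),
\]
where the $h_i,h_i'\in W^{w_i}$ are independent and uniform. This is a mean of roots of unity, some equal to $1$ and some not, so $|\vartheta|<1$. It does not depend on $L$, $\Theta$ or $g$.

\texttt{Step 3.} Put $\mathcal Z_i:=\{\zeta_{\alpha,w,m,i}\mid 1\leq m\leq L\}$. Take two independent assignments $a^0,a^1$. For $\omega\in\{0,1\}^j$, let $a^\omega$ agree with $a^{\omega_i}$ on $\mathcal Z_i$ for all $i$, and with $a^0$ on the remaining variables. Applying the Cauchy--Schwarz inequality once for each $\mathcal Z_i$ gives
\[
\bigl|\mathbb E\,\chi'(g(a))\bigr|^{2^j}\leq\mathbb E\,\chi'(\partial g),\qquad\partial g:=\sum_\omega(-1)^{\omega_1+\dots+\omega_j}g(a^\omega).
\]
Expand each $g_\beta$ as a non-commutative power series in the $\zeta-1$ and in $t-1$. A monomial contributes to $\partial g_\beta$ only if it involves a variable from each $\mathcal Z_i$. Hence $\partial g_\beta\in I^j$ for all $\beta$, and $\chi'(\partial g)=\chi_0(\partial g)$. A contributing monomial that also involves $t-1$ has degree greater than $j$, so $\partial g_{\alpha'}\equiv\partial f_{\alpha'}\pmod{I^{j+1}}$ for all $\alpha'\in\mathcal A$. Now $\partial f_{\alpha'}=0$ for $\alpha'\neq\alpha$, while
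\[
\partial f_\alpha\equiv\sum_{m=1}^L\prod_{i=1}^j\bigl(a^0(\zeta_{\alpha,w,m,i})-a^1(\zeta_{\alpha,w,m,i})\bigr)\pmod{I^{j+1}}.
\]
The $L$ summands are independent. Therefore $\mathbb E\,\chi'(\partial g)=\vartheta^L$, which tends to $0$.
\end{proof}

\section{Selmer groups and their matrices}\label{sec3}

\subsection{Selmer groups with coefficients}
Let $T$ be the $p$-adic Tate module of $E$. Locally at $p$ there is an exact sequence $0\to T^+\to T\to T^-\to0$ with $T^-$ unramified of rank $1$. In this subsection only, $K$ may be any extension of $k$ inside a finite Galois $p$-extension of $k$. A prime $w\nmid p$ of $K$ is \emph{silent} if $E(K_w)[p]=0$. A $p$-group acting on a non-zero $\F_p$-vector space has non-zero invariants. Hence our assumptions imply that $E(K)[p]=0$, that all $w\mid N$ are silent, and that $H^0(K_w,T^\pm/p)=0$ for all $w\mid p$.

Let $Q$ be a finite set of primes of $K$ not dividing $Np$. We consider finite $\Z_p$-modules $V$ on which $G_K$ acts through a finite $p$-group, unramified outside $p$, $Q$ and the silent primes. Their composition factors are trivial, so local duality and the local Euler characteristic formula give $H^1(K_w,T\otimes V)=0$ at silent primes. Let
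\[
\Sel_Q(V)=\Sel_Q(K,V)\subset H^1(K,T\otimes V)
\]
consist of the classes that vanish in $H^1(K_w,T^-\otimes V)$ for all $w\mid p$ and are unramified at all $w\nmid p$ outside $Q$. We omit $Q$ when it is empty.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The functor $V\mapsto\Sel_Q(V)$ is left exact.
\item $\Sel(K,\Z/p^m\Z)=\Sel_{p^m}(E/K)$.
\item Let $K'/K$ be a finite Galois $p$-extension unramified outside $p$, $Q$ and the silent primes, and let $Q'$ be the set of primes above $Q$. Shapiro's isomorphism identifies $\Sel_Q(K,\Ind V')$ with $\Sel_{Q'}(K',V')$.
\item If $\Sel^Q(V^\vee)$ is the group of classes in $\Sel_Q(V^\vee)$ that are trivial at $Q$, then
\[
\#\Sel_Q(V)=\#\Sel^Q(V^\vee)\prod_{v\in Q}\frac{\#H^1(K_v,T\otimes V)}{\#H^0(K_v,T\otimes V)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $H^1(K,T\otimes V)$ and $H^1(K_w,T^-\otimes V)$ for $w\mid p$ are left exact, since the corresponding $H^0$'s vanish. So is $\Hom(I_w,T\otimes V)$ when the inertia group $I_w$ acts trivially. This gives (1). At $w\mid p$ the local condition is $H^1(K_w,T^+\otimes V)$, which has order $(\#V)^{[K_w:\Q_p]}$ and is the orthogonal complement of the condition for $V^\vee$. For $V=\Z/p^m\Z$ it contains the Kummer image, which comes from the formal group and has the same order. This gives (2). Part (3) follows from the semi-local form of Shapiro's lemma. Part (4) is the Greenberg--Wiles formula (\cite[(8.7.9)]{NSW}), in which the factors at $p$ and at infinity cancel.
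\end{proof}

\subsection{Marked primes}
From now on $K=kF$, and $\eta:G_F\to\{1,c\}\simeq\{\pm1\}$ is the character of $K/F$. A prime $q\nmid Np$ of $F$ is \emph{auxiliary} if it is inert in $K$, has norm $\mathrm Nq\equiv1\pmod p$ and is silent in $K$. In a Galois $p$-extension of $F$, the primes above an auxiliary prime are auxiliary. For a signed group $G$, homomorphisms $\varphi:G_F\to\hat G$ are always assumed to be continuous and to lift $\eta$.

\begin{lemma}\label{image}
The image of $\ker(\varphi)$ in $\mathrm{Aut}(T)$ contains all the automorphisms whose determinant is a $(p-1)$-st root of unity.
\end{lemma}

\begin{proof}
Since $p\geq5$, the image of $G_\Q$ contains $\SL_2(\Z_p)$, which is topologically perfect. The field cut out by $\varphi$ has solvable Galois closure over $\Q$, so the image of $\ker(\varphi)$ contains $\SL_2(\Z_p)$ too. The ramification indices above $p$ in this field are powers of $p$, so the mod $p$ cyclotomic character is surjective on $\ker(\varphi)$.
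\end{proof}

\begin{definition}
A \emph{marked prime} (of level $n$ and sign $\varepsilon$) is a prime $v\nmid Np$ of $F$, inert in $K$ and with $\mathrm Nv\equiv1\pmod{p^{n+1}}$, together with a decomposition group, a Frobenius element $\fr$ and an inertia element $\tau$ in it, and a basis $\sfb_1,\sfb_2$ of $T/p^nT$, such that
\begin{itemize}
\item $\fr\sfb_1=\varepsilon\sfb_1$ and $\fr\sfb_2=\varepsilon(\sfb_1+\sfb_2)$;
\item the tame character sends $\tau$ to the Weil pairing $\langle\sfb_1,\sfb_2\rangle\in\cO(1)$.
\end{itemize}
\end{definition}

Set $\sigma:=\fr^2$. The maximal pro-$p$ quotient of $G_{K_v}$ is generated by $\sigma$ and $\tau$, with the relation $\sigma\tau\sigma^{-1}=\tau^{(\mathrm Nv)^2}$. Suppose that $V$ is killed by $p^n$ and that $\sigma$ and $\tau^p$ act trivially on it. A cocycle $\xi$ of $G_{K_v}$ in $T\otimes V$ then amounts to a pair
\[
\xi(\sigma)=\sfb_1\otimes x'+\sfb_2\otimes x,\qquad\xi(\tau)=\varepsilon\sfb_1\otimes y+\sfb_2\otimes y'
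\]
with $(\sigma-1)\xi(\tau)=(\tau-1)\xi(\sigma)$, that is, $(\tau-1)x=0$ and $2y'=(\tau-1)x'$. Coboundaries have $x=0$ and $y\in(\tau-1)V$. Thus a cohomology class $\xi$ has \emph{coordinates}
\[
x_v(\xi)\in V^{\tau},\qquad y_v(\xi)\in V/(\tau-1)V,
\]
which are functorial in $V$.

If $\tau$ acts trivially on $V$, then $(x_v,y_v)$ identifies $H^1(K_v,T\otimes V)$ with $V^2$, the unramified classes are those with $y_v=0$, and $\#H^0(K_v,T\otimes V)=\#V$. If, in addition, the action on $V$ extends to $G_F$, with $\fr$ acting as an involution $c$, then the non-trivial element $c$ of $\Gal(K/F)$ acts on $H^1(K,T\otimes V)$. Computing this action with $\fr$, we find
\begin{equation}\label{conj}
x_v(c\xi)=\varepsilon\,c\bigl(x_v(\xi)\bigr),\qquad y_v(c\xi)=\varepsilon\,c\bigl(y_v(\xi)\bigr).
\end{equation}

\subsection{Frames}
Let $Q=(v_1,\dots,v_s)$ be a list of distinct marked primes. We index their data and coordinates by $i$ and put $D:=\diag(\varepsilon_1,\dots,\varepsilon_s)$.

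\begin{definition}
(1) A \emph{frame} for $Q$ is a choice of $z_i\in\{x_i,y_i\}$ for every $i$ such that $z=(z_i)_i$ is injective on $\Sel_Q(\F_p)$. The other coordinate at $v_i$ is denoted by $z_i^*$.

(2) Let $G$ be a signed group. A \emph{$G$-configuration} is a triple $(K,\varphi,Q)$, with $\varphi:G_F\to\hat G$, such that $\varphi|_{G_K}$ is unramified outside $p$ and the auxiliary primes and $\varphi(\fr_i)=c$ for all $i$.
\end{definition}

Marked primes are not silent, so $\varphi$ is unramified at $Q$. The group $\hat G$ acts on $\cO[G]$, with $G$ acting by left multiplication and $c$ as a ring automorphism.

\begin{proposition}\label{frame}
Let $(K,\varphi,Q)$ be a $G$-configuration with a frame $z$ and set $R:=\cO[G]$.
\begin{enumerate}
\item The map $z:\Sel_Q(V)\to V^s$ is bijective for every finite $R$-module $V$, and there is a unique $C\in\M_s(R)$ such that $z^*=Cz$ on $\Sel_Q(V)$ for all $V$.
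\item The class $\xi_j\in\Sel_Q(R)$ for which $z(\xi_j)$ is the $j$-th standard basis vector satisfies $c\xi_j=\varepsilon_j\xi_j$. Moreover, $c(C)=DCD$.
\item If $G=G^-$, then $C^\top=-C$. For any $G$, the matrix $\aug(C)$ is alternating.
\end{enumerate}
\end{proposition}

We call $C$ the \emph{matrix of the frame}.

\begin{proof}
The kernel of $z$ is a left exact functor of $V$ that vanishes on $\F_p$, so it is zero. By Lemma \ref{basic}(4), $\#\Sel_Q(V)\geq(\#V)^s$, so $z$ is bijective. Put $C_{ij}:=z_i^*(\xi_j)$; then (1) follows by functoriality with respect to the maps $R\to V$. The involution $c$ preserves $\Sel_Q(R)$, and (2) follows from \eqref{conj} and the injectivity of $z$.

Suppose $G=G^-$. Then $R$ is commutative and $(u\otimes r,u'\otimes r')\mapsto\langle u,u'\rangle\,r\,c(r')$ is a $G_K$-equivariant pairing on $T\otimes R$ with values in $\cO(1)\otimes R$, where $G_K$ now acts trivially on $R$. For $\xi,\xi'\in\Sel_Q(R)$, the local invariants of $\xi\cup\xi'$ vanish outside $Q$. At a marked prime, by the formula for the tame symbol, the invariant is, up to a universal sign, the quotient of
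\[
\bigl(\xi(\sigma),\sigma\xi'(\tau)\bigr)-\bigl(\xi(\tau),\tau\xi'(\sigma)\bigr)=-\varepsilon\langle\sfb_1,\sfb_2\rangle\Bigl(x_v(\xi)\,c\bigl(y_v(\xi')\bigr)+y_v(\xi)\,c\bigl(x_v(\xi')\bigr)\Bigr)
\]
by the value $\langle\sfb_1,\sfb_2\rangle$ of the tame character at $\tau$. The reciprocity law for $\xi\cup c\xi'$ and \eqref{conj} give
\[
\sum_{i=1}^s\bigl(x_i(\xi)y_i(\xi')+y_i(\xi)x_i(\xi')\bigr)=0,
\]
which says that $C+C^\top=0$. The last claim is the case of the trivial group.
\end{proof}

\subsection{Adding a prime}

\begin{lemma}\label{cheb}
Let $\varphi:G_F\to\hat G$ satisfy $\varphi(G_K)=G$, and let $R$ be either $\cO[G]$ or its quotient $\F_p$. Let $\xi_1,\dots,\xi_s\in H^1(K,T\otimes R)$ satisfy $c\xi_j=\varepsilon_j\xi_j$ and have linearly independent images in $H^1(K,E[p])$. Given a sign $\varepsilon$ and elements $r_j\in R_{\varepsilon\varepsilon_j}$, there are infinitely many marked primes $v$ of sign $\varepsilon$ at which $\varphi$ and the $\xi_j$ are unramified, such that $\varphi(\fr)=c$ and $x_v(\xi_j)=r_j$ for all $j$.
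\end{lemma}

\begin{proof}
Let $\Omega/F$ be the extension cut out by $\varphi$ and $E[p^{n+1}]$. We claim that the homomorphism $(\xi_j)_j:G_\Omega\to(T\otimes R)^s$ is surjective. Its image is $G_K$-stable, so otherwise it would be killed by a non-zero $G_K$-map $(T\otimes R)^s\to E[p]$. By Lemma \ref{image} and the surjectivity of $\varphi$, every $G_K$-map $T\otimes R\to E[p]$ is a multiple of the natural projection. Hence a non-zero class in $H^1(K,E[p])$ would vanish on $G_\Omega$. But $H^1(\Omega/K,E[p])=0$, as $\Gal(\Omega/K)$ has a central element acting as $-1$. This proves the claim.

Take $g\in G_F$ with $\varphi(g)=c$. After raising it to a large power of $p$, its determinant on $E[p^{n+1}]$ has order prime to $p$. By Lemma \ref{image}, we may then assume that $g$ acts on $T/p^{n+1}T$ as $\varepsilon\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ in some basis $\sfb_1,\sfb_2$. For $h\in G_\Omega$ we have
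\[
\xi_j\bigl((hg)^2\bigr)=\xi_j(h)+\xi_j(ghg^{-1})+\xi_j(g^2)=(1+\varepsilon_jg)\xi_j(h)+\xi_j(g^2).
\]
By the Chebotarev theorem, there are infinitely many marked primes $v$ whose Frobenius agrees with $hg$ on the extension of $\Omega$ cut out by the $\xi_j$. For them,
\[
x_v(\xi_j)=(1+\varepsilon\varepsilon_jc)(a_j)+b_j,
\]
where $a_j$ and $b_j$ are the $\sfb_2$-coordinates of $\xi_j(h)$ and $\xi_j(g^2)$. The case $h=1$ and \eqref{conj} show that $b_j\in R_{\varepsilon\varepsilon_j}$. By the claim the $a_j$ are arbitrary, and the lemma follows.
\end{proof}

\begin{proposition}\label{border}
Let $(K,\varphi,Q)$ be a $G$-configuration with $\varphi(G_K)=G$, and let $z$ be a frame with matrix $C$. Given a sign $\varepsilon$ and elements $r_j\in\cO[G]_{\varepsilon\varepsilon_j}$, one can append to $Q$ a marked prime $v$ of sign $\varepsilon$ so as to obtain a $G$-configuration for which $(z,y_v)$ is a frame, with matrix of the form
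\[
\begin{pmatrix}C&*\\r_1\;\cdots\;r_s&*\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{cheb} to the classes $\xi_j$ of Proposition \ref{frame}, and observe that $\Sel_Q(V)$ is the kernel of $y_v$ on $\Sel_{Q\cup\{v\}}(V)$.
\end{proof}

\subsection{Extensions ramified at the marked primes}\label{sec-cover}
Let $W$ be a signed group and let $t\in W^+$ have order $p$. We say that $\rho:G_F\to\hat W$ is \emph{branched along $Q$} if $\rho(\fr_i)=c$ and $\rho(\tau_i)=t$ for all $i$, and $\rho|_{G_K}$ is unramified outside $p$, $Q$ and the auxiliary primes. In this case the coordinates $x_i,y_i$ are defined on $\Sel_Q(V)$ for every finite $\cO[W]$-module $V$.

\begin{lemma}\label{universal}
Let $\tilde U\to U$ be a $c$-equivariant surjection of signed groups that kills an element $t\in\tilde U^+$ of order $p$. Let $(K,\varphi,Q)$ be a $U$-configuration with a frame $z$ of matrix $B$, and let $\tilde\varphi$ be a lift of $\varphi$ that is branched along $Q$. There is a lift $\tilde B\in\M_s(\cO[\tilde U])$ of $B$ with the following property: for every finite $\cO[\tilde U]$-module $V$ and every $\xi\in\Sel_Q(V)$, the equality $z^*(\xi)=\tilde Bz(\xi)$ holds for suitable representatives in $V$ of the $y_i(\xi)$.
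\end{lemma}

\begin{proof}
Being left exact, the functor $\Sel_Q$ on finite $\cO[\tilde U]$-modules is represented by the finite module $\mathfrak X:=\Sel_Q\bigl(\cO[\tilde U]^\vee\bigr)^\vee$. Let $\boldsymbol\xi\in\Sel_Q(\mathfrak X)$ be the universal class and choose representatives in $\mathfrak X$ of the $y_i(\boldsymbol\xi)$. A module map $\mathfrak X\to\F_p$ killing all the $z_i(\boldsymbol\xi)$ is zero, because $z$ is a frame. By Nakayama's lemma the $z_i(\boldsymbol\xi)$ generate $\mathfrak X$, so $z^*(\boldsymbol\xi)=\tilde Bz(\boldsymbol\xi)$ for some $\tilde B$. This relation specializes to every class. Applied to the classes $\xi_j\in\Sel_Q(\cO[U])$, it shows that $\tilde B$ lifts $B$.
\end{proof}

Now let $G$ be a signed group and let $W:=G^p\rtimes\langle t\rangle$ be its wreath product with a cyclic group $\langle t\rangle$ of order $p$. It is a signed group, with $W^-=(G^-)^p$ and $W^+=(G^+)^p\rtimes\langle t\rangle$. Define an $\cO$-linear map
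\[
\Tr:\cO[W]\longrightarrow\cO[G],\qquad(g_1,\dots,g_p)t^j\longmapsto g_1+\dots+g_p .
\]
It commutes with $c$ and multiplies augmentations by $p$. If we embed $G$ into $W$ as the first factor, then $\Tr$ is the identity on the augmentation ideal of $\cO[G]$.

Let $Q$ be non-empty and let $\rho:G_F\to\hat W$ be branched along $Q$. The quotient $\hat W\to\langle t\rangle$ cuts out a cyclic extension $F'/F$ of degree $p$, totally ramified at $Q$. Set $K':=kF'$ and let $\varphi':G_{F'}\to\hat G$ be obtained from $\rho$ by projecting $G^p$ onto its first factor. Mark the prime of $F'$ above $v_i$ with $\fr_i$, $\tau_i^p$ and the same basis; this is allowed, since the tame character of $F'$ takes at $\tau_i^p$ the value that the one of $F$ takes at $\tau_i$. We obtain a $G$-configuration $(K',\varphi',Q')$ with the same signs as $Q$. If $\rho(G_K)=W$, then $\varphi'(G_{K'})=G$.

\begin{proposition}\label{cover}
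If $x=(x_1,\dots,x_s)$ is a frame for $Q$, then $x$ is a frame for $Q'$. Suppose, in addition, that $C\in\M_s(\cO[W])$ satisfies $y\equiv Cx$ modulo $(t-1)V$ on $\Sel_Q(V)$ for all finite $\cO[W]$-modules $V$. Then the matrix of the frame $x$ for $(K',\varphi',Q')$ is $\Tr(C)$.
\end{proposition}

\begin{proof}
Let $V'$ be a finite $\cO[G]$-module and let $W$ act naturally on $V:=(V')^p$. Then $V=\Ind V'$. By Lemma \ref{basic}(3), restriction to $G_{K'}$ followed by the first projection is an isomorphism $\xi\mapsto\xi'$ from $\Sel_Q(K,V)$ to $\Sel_{Q'}(K',V')$. Since $x_i(\xi)$ is fixed by $t$, all its $p$ components are equal to $x_i(\xi')$. As in the proof of Proposition \ref{frame}, $x$ is injective on $\Sel_Q(K,V)$, which gives the first claim. The equality $\xi(\tau_i^p)=(1+t+\dots+t^{p-1})\xi(\tau_i)$ shows that $y_i(\xi')$ is the sum of the components of $y_i(\xi)$. Summing components in the relation $y\equiv Cx$, we get $y(\xi')=\Tr(C)x(\xi')$.
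\end{proof}

\subsection{Presentations over Iwasawa algebras}
Call $Q$ \emph{minimal} if $x$ is a frame and $y=0$ on $\Sel_Q(\F_p)$; the second condition means that the matrix of $x$ vanishes modulo the maximal ideal. In this case $s=\dim_{\F_p}\Sel_p(E/K)$.

Minimal lists exist, with $\varphi(\fr_i)=c$ and avoiding any given finite set of primes, whenever $\varphi(G_K)=G$. Indeed, take a basis of $\Sel_p(E/K)$ consisting of eigenvectors for $c$, and use Lemma \ref{cheb} with $R=\F_p$ to find marked primes, whose signs are the eigenvalues, such that the $x_i$ form the dual basis. Then $\Sel^Q(\F_p)=0$, so $\Sel_Q(\F_p)=\Sel(\F_p)$ by Lemma \ref{basic}(4).

\begin{lemma}\label{compare}
Suppose $G=G^-$. Let $(K,\varphi,Q)$ and $(K,\varphi,Q')$ be $G$-configurations with $Q$ and $Q'$ disjoint and minimal, with signs $D,D'$ and matrices $C,C'$. Then $C'=P^\top CP$ for an invertible matrix $P$ with $c(P)=DPD'$.
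\end{lemma}

\begin{proof}
Denote by $x',y'$ the coordinates at $Q'$. Then $(x,y')$ is a frame for $Q\cup Q'$, and by Proposition \ref{frame} we can write
\[
y=Cx+Hy',\qquad x'=-H^\top x+By'
\]
with $B$ alternating. Both $x$ and $x'$ are bijective on $\Sel(\F_p)$, so $H$ is invertible. Put $B_1:=(H^\top)^{-1}BH^{-1}$. Setting $y=0$ gives $y'=-H^{-1}Cx$ and $x'=-H^\top(1+B_1C)x$, whence
\[
C'=H^{-1}C(1+B_1C)^{-1}(H^\top)^{-1}.
\]
The entries of $C$ are nilpotent and $p$ is odd, so $S:=(1+B_1C)^{-1/2}$ is defined by the binomial series. We have $S^\top=(1+CB_1)^{-1/2}$, hence $S^\top CS=CS^2$. Take $P:=S(H^\top)^{-1}$; its behaviour under $c$ follows from Proposition \ref{frame}(2).
\end{proof}

Let $K_\infty/K$ be an anticyclotomic extension with group $\Z_p^r$, given by a surjection $G_F\to\Z_p^r\rtimes\{1,c\}$. Write $\varphi_m$ for the reduction of this map modulo $p^m$. At level $m$, the group ring of the signed group $G=G^-=(\Z/p^m\Z)^r$ is $R_m:=\Lambda_r/\fa_m$, on which $c=\iota$.

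\begin{proposition}\label{present}
Let $(K,\varphi_n,Q)$ be a configuration of level $n$ with $Q$ minimal, with signs $D$ and matrix $C$. There is a balanced matrix $A$ over $\Lambda_r$ with signs $D$ such that $A\equiv C\pmod{\fa_n}$ and $X(K_\infty)\simeq\coker(A)$. For every surjection $\pi:\Z_p^r\to\Gamma$, the dual Selmer group over the corresponding tower is isomorphic to $\coker(\pi(A))$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, $\Sel_{p^\infty}(E/K_\infty)$ is the direct limit of the groups $\Sel(K,R_m^\vee)$. This identification may twist the module structure by $\iota$, which does not affect the cokernel of a balanced matrix. By left exactness, $X(K_\infty)/\fa X(K_\infty)$ is dual to $\Sel\bigl(K,(\Lambda_r/\fa)^\vee\bigr)$ for every open ideal $\fa$. In particular, the formation of $X(K_\infty)$ commutes with base change along $\pi$, so the second claim follows from the first.

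For $m\geq n$, choose a minimal list $Q_m$ of level $m$ for $\varphi_m$, disjoint from $Q$, with matrix $C_m$ and signs $D_m$. By Proposition \ref{frame}, $C_m$ is balanced and $\Sel(R_m)\simeq\ker(C_m)$. Since $R_m^\vee\simeq R_m$, we get $X(K_\infty)\otimes R_m\simeq\coker(C_m)$. By Lemma \ref{compare} at level $n$, we have $C_m\equiv P^\top CP\pmod{\fa_n}$ with $\iota(P)=DPD_m$. Lift $P$ to $R_m$, preserving the last relation by averaging. Then $(P^\top)^{-1}C_mP^{-1}$ is a balanced lift of $C$, with signs $D$, whose cokernel is isomorphic to $X(K_\infty)\otimes R_m$. The pairs consisting of such a lift and such an isomorphism form an inverse system of non-empty finite sets. An element of the inverse limit gives $A$.
\end{proof}

\section{Prescribed matrices modulo open ideals}\label{sec4}

\subsection{Embedding problems}

\begin{lemma}\label{scholz}
Let $\tilde H\to H$ be a surjection of finite $p$-groups and let $\psi:G_F\to H$ be a homomorphism. Let $\Sigma$ be a finite set of primes of $F$ containing those above $p$ and those at which $\psi$ ramifies. For each $w\in\Sigma$, fix a decomposition group $G_w$ and a lift $\tilde\psi_w:G_w\to\tilde H$ of $\psi|_{G_w}$. There is a lift $\tilde\psi:G_F\to\tilde H$ of $\psi$ that restricts to the $\tilde\psi_w$ and is ramified outside $\Sigma$ only at auxiliary primes.
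\end{lemma}

\begin{proof}
Factor the surjection as $\tilde H\to H_1\to H$, where the second map has central kernel $Z\simeq\Z/p\Z$. We lift $\psi$ to $\psi_1:G_F\to H_1$, compatibly with the $\tilde\psi_w$, in such a way that the new ramified primes are auxiliary and $\psi_1$ lifts locally to $\tilde H$ at each of them. The lemma then follows by induction.

The obstruction to lifting $\psi$ to $H_1$ lies in $H^2(F,Z)$ and vanishes locally everywhere. The group of locally trivial classes is dual to the group of locally trivial classes in $H^1(F,\mu_p)$, which is zero. So some lift exists. Let $\Sigma'\supset\Sigma$ be a finite set containing its ramified primes. Two local lifts differ by a character with values in $Z$. Thus we need a character $G_F\to Z$ with prescribed restrictions at $\Sigma'$: those that produce the given lifts at $\Sigma$ and unramified lifts at $\Sigma'\smallsetminus\Sigma$. By Poitou--Tate duality, such a character exists, unramified outside $\Sigma'\cup\Sigma''$, as soon as $\Sigma''$ is a finite set of primes disjoint from $\Sigma'$ such that every non-zero element $b$ of the finite group $H^1(G_{F,\Sigma'},\mu_p)$ is non-trivial at some prime in $\Sigma''$.

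Fix such a $b$, write $p^m=\#\tilde H$ and let $\Omega/F$ be cut out by $\psi$, $\eta$ and $E[p^m]$. By Lemma \ref{image} and the inequality $p\geq5$, the group $\Gal(\Omega/F)$ has a central element, scalar on $E[p^m]$, that acts non-trivially on $\mu_p$. Hence $b$ is non-zero on $G_\Omega$. Modifying a complex conjugation by means of Lemma \ref{image}, we find $g\in\ker(\psi)$ with $\eta(g)\neq1$ that acts on $E[p^m]$ as $J$. After multiplying $g$ by an element of $G_\Omega$, we have $b(g)\neq0$. Let $q\notin\Sigma'$ be a sufficiently large prime whose Frobenius agrees with $g$ on the extension of $\Omega$ cut out by $b$. Then $b$ is non-trivial at $q$, the map $\psi$ is trivial on $G_q$ and $\mathrm Nq\equiv1\pmod{p^m}$. Moreover, $q$ is auxiliary because $J^2=-1$.

Let $\Sigma''$ consist of one such $q$ for each $b$. The resulting lift $\psi_1$ restricts on $G_q$ to a character with values in $Z$. As $\mathrm Nq\equiv1\pmod{p^m}$, local class field theory shows that this character lifts to a cyclic subgroup of $\tilde H$.
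\end{proof}

Let $S_F$ be the set of places of $F$ above $p$, $\infty$ and the primes ramified in $k$. An \emph{enlargement} of $S_F$ is a set obtained by adding finitely many primes that are inert in $K$ and have norm congruent to $1$ modulo $p$, such as auxiliary or marked primes. We say that $F$ is \emph{clean} if $H^2\bigl(G_{F,S_F},\F_p(\eta)\bigr)=0$.

\begin{lemma}\label{clean}
The field $\Q$ is clean. Let $F$ be clean, let $S$ be an enlargement of $S_F$ and let $V$ be a finite $G_{F,S}$-module all of whose composition factors are isomorphic to $\F_p(\eta)$. Then:
\begin{enumerate}
\item $H^1(F_w,V)=0$ for all finite $w\in S$ prime to $p$;
\item $H^2(G_{F,S},V)=0$ and $\dim_{\F_p}H^1\bigl(G_{F,S_F},\F_p(\eta)\bigr)=[F:\Q]$;
\item every finite Galois $p$-extension $F'/F$ unramified outside $S$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
At a prime $w$ as in (1), neither $\F_p(\eta)$ nor $\mu_p(\eta)$ has invariants, so (1) holds for any $F$. It follows that $H^1(G_{F,S},\F_p(\eta))$ does not depend on the enlargement $S$. By the global Euler characteristic formula, $\dim H^1-\dim H^2=[F:\Q]$, so the dimension of $H^2$ does not depend on $S$ either. This gives (2), by d\'evissage. Part (3) follows from (2), Shapiro's lemma and the same independence over $F'$.

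Finally, the class number of $k$ and the order of its unit group are prime to $p$. By class field theory, $H^1(G_{\Q,S_\Q},\F_p(\eta))$ is dual to the minus part of the product of the local unit groups of $k$ above $S_\Q$, modulo $p$-th powers. Only $p$ contributes, with dimension $1$. Hence $\Q$ is clean.
\end{proof}

A homomorphism $\varphi:G_F\to\hat G$ is the same as a homomorphism $\psi:G_F\to G^+$, called its \emph{plus part}, together with a cocycle in $G^-$ for the action given by $(\psi,\eta)$.

\begin{lemma}\label{minus}
Let $F$ be clean, let $S$ be an enlargement of $S_F$ and let $\tilde G\to G$ be a $c$-equivariant surjection of signed groups. Let $\varphi:G_{F,S}\to\hat G$ be given, together with a lift $\tilde\psi:G_{F,S}\to\tilde G^+$ of its plus part. Then $\varphi$ has a lift $\tilde\varphi$ on $G_{F,S}$ with plus part $\tilde\psi$. At every finite $w\in S$ prime to $p$, the restriction of $\tilde\varphi$ is conjugate to that of $(\tilde\psi,\eta)$ by an element of $\tilde G^-$.
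\end{lemma}

\begin{proof}
By Lemma \ref{clean}(2), applied to the kernel of the surjection $\tilde G^-\to G^-$, the class of the cocycle of $\varphi$ lifts. After adjusting by a coboundary, so does the cocycle itself. The last claim is Lemma \ref{clean}(1).
\end{proof}

In particular, away from $p$, the map $\tilde\varphi|_{G_K}$ is unramified wherever $\tilde\psi$ is.

\subsection{Main result}
If $e=1$, let $\varepsilon_E$ be the eigenvalue of complex conjugation on $\Sel_p(E/k)$.

\begin{theorem}\label{main}
Let $A_0$ be a shape of corank $e$ with signs $\varepsilon_1,\dots,\varepsilon_s$, where $\varepsilon_1=\varepsilon_E$ if $e=1$. Let $G$ be a signed group and, for $i>j$, let $\theta_{ij}\in\cO[G]_{\varepsilon_i\varepsilon_j}$ have augmentation $0$. There is a $G$-configuration $(K,\varphi,Q)$ with these signs such that $F$ is clean, $\varphi(G_K)=G$, and $x$ is a frame whose matrix $C$ satisfies
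\[
C_{ij}=(A_0)_{ij}+\theta_{ij}\qquad\text{for all $i>j$}.
\]
\end{theorem}

\begin{proof}
We argue by induction on $d_1+\dots+d_l$, for all $G$ at once.

\texttt{Step 1.} Suppose $l=0$, so that $s=e$ and no entry is prescribed. We first find clean fields $F$ of arbitrarily large degree with $\dim\Sel_p(E/K)=e$. If $e=0$, the layers of the cyclotomic $\Z_p$-extension of $\Q$ will do, by Lemmas \ref{basic} and \ref{clean}. If $e=1$, suppose that $F$ is one such field, for example $\Q$, and let $Q=(v)$ be minimal. By Lemma \ref{scholz}, there is a homomorphism $G_F\to\langle t\rangle\times\{1,c\}$ branched along $Q$. It cuts out a clean extension $F'/F$ of degree $p$. By Proposition \ref{cover} for the trivial group, $x$ is a frame for $Q'$. Its matrix is alternating of size $1$, hence zero, so $\dim\Sel_p(E/K')=1$, and we can iterate.

Let $(\Z/p\Z)^d$ be the largest elementary abelian quotient of $G^-$ on which $G^+$ acts trivially, and take $F$ as above with $[F:\Q]\geq d$. Apply Lemma \ref{scholz} with $H=1$ and with unramified local homomorphisms whose images generate $G^+$. We get a surjection $G_F\to G^+$ ramified only at auxiliary primes. Together with $d$ independent classes in $H^1(G_{F,S_F},\F_p(\eta))$, it defines a homomorphism to $\bigl((\Z/p\Z)^d\times G^+\bigr)\rtimes\{1,c\}$. The group $G_K$ surjects onto each of the two factors, and onto their product because $\Gal(K/F)$ acts on them with opposite signs. Lemma \ref{minus} lifts this homomorphism to $\varphi:G_F\to\hat G$. The kernel of $G\to(\Z/p\Z)^d\times G^+$ lies in the Frattini subgroup, so $\varphi(G_K)=G$. Take for $Q$ a minimal list. If $e=1$, its sign is $\varepsilon_E$, since restriction is an isomorphism $\Sel_p(E/k)\simeq\Sel_p(E/K)$.

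\texttt{Step 2.} Suppose $l\geq1$ and write
\[
B_0:=p^{-1}A_0=A_0'\oplus\mathbf J,
\]
where $\mathbf J$ is the sum of the blocks $J$ coming from the exponents $d_i=1$ and $A_0'$ is a shape with smaller sum of exponents. Let $W=G^p\rtimes\langle t\rangle$ be as in \S\ref{sec-cover}. Apply Proposition \ref{equi} to $W$ and $t$, where $\mathcal B$ is the set of all pairs $(i,j)$, the subset $\mathcal A$ consists of the pairs with $i>j$, and $\delta_{ij}=\varepsilon_i\varepsilon_j$. We obtain variables $\mathcal Z$ and elements $f_{ij}$.

Let $\mathcal X$ be the finite set of assignments. Let $\tilde U$ be the subgroup of $W^{\mathcal X\times\{0,1\}}$ generated by the functions $\zeta:(a,m)\mapsto a(\zeta)$ for $\zeta\in\mathcal Z$ and by $t:(a,m)\mapsto t^m$. Let $U\subset\tilde U$ be generated by the $\zeta$. Both are signed groups, and they are quotients of $\mathscr F$ and $\mathscr F_0$, respectively. Restriction to $m=0$ gives a retraction $\tilde U\to U$ whose kernel is the normal closure of $t$. Evaluation at $(a,1)$ gives a $c$-equivariant map $\mathrm{ev}_a:\tilde U\to W$.

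Apply the inductive hypothesis to $A_0'$, the group $U$ and the images of the relevant $f_{ij}$. Then use Proposition \ref{border} once for each row of $\mathbf J$. We get a $U$-configuration $(K,\varphi,Q)$ with signs $\varepsilon_1,\dots,\varepsilon_s$, with $F$ clean and $\varphi(G_K)=U$. It has a frame $z$, given by the $x_i$ for the indices of $A_0'$ and by the $y_i$ for those of $\mathbf J$, whose matrix $B$ satisfies
\begin{equation}\label{Bentries}
B_{ij}=(B_0)_{ij}+f_{ij}\qquad\text{for all $i>j$}.
\end{equation}
As $\aug(B)$ is alternating, it is equal to $B_0$ in $\M_s(\cO)$.

\texttt{Step 3.} We lift $\varphi$ to a map that is branched along $Q$. Apply Lemma \ref{scholz} to $\tilde U^+\to U^+$ and the plus part $\psi$ of $\varphi$, with the following local lifts. At $v_i$ we take the character $\fr_i\mapsto1$, $\tau_i\mapsto t$. At $p$ and at the primes where $\psi$ ramifies, we take $\psi$ itself, through the inclusion $U^+\subset\tilde U^+$. Lemma \ref{minus} then gives a lift $\tilde\varphi:G_F\to\tilde U\rtimes\{1,c\}$ of $\varphi$ whose restriction to $G_K$ is unramified outside $p$, $Q$ and the auxiliary primes. Moreover, there are $u_i\in\tilde U^-$ with
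\[
\tilde\varphi(\fr_i)=u_icu_i^{-1}=u_i^2c,\qquad\tilde\varphi(\tau_i)=u_itu_i^{-1}.
\]
The group $\tilde\varphi(G_K)$ surjects onto $U$ and contains a conjugate of $t$, so it surjects onto the Frattini quotient of $\tilde U$ and is equal to $\tilde U$. Since $\varphi(\fr_i)=c$, the element $u_i$ maps to $1$ in $U$. Conjugate the marking of $v_i$ by an element of $G_K$ that $\tilde\varphi$ sends to $u_i^{-1}$. This element lies in $\ker(\varphi)$, so $B$ does not change, and now $\tilde\varphi$ is branched along $Q$.

Let $\tilde B$ be the matrix given by Lemma \ref{universal}. The kernel of $\cO[\tilde U]\to\cO[U]$ is the two-sided ideal generated by $t-1$. By \eqref{Bentries}, the matrix $\tilde B-B_0$ is therefore the image of a matrix $g=(g_{ij})$ over $\cO[\mathscr F]$ that satisfies the hypothesis of Proposition \ref{equi}.

\texttt{Step 4.} We pass from the frame $z$ to the coordinates $x$. Let $I$ be the augmentation ideal of $\cO[W]$. For $H\in B_0+\M_s(I)$, written in blocks according to $B_0=A_0'\oplus\mathbf J$, the block $H_{22}$ is invertible. Set
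\[
\Psi(H):=\Pi\begin{pmatrix}H_{11}-H_{12}H_{22}^{-1}H_{21}&H_{12}H_{22}^{-1}\\[1mm]-H_{22}^{-1}H_{21}&H_{22}^{-1}\end{pmatrix}\Pi,
\]
where $\Pi$ is the permutation matrix that exchanges the two indices in each block of $\mathbf J$. The relation $z^*=Hz$ is equivalent to $y=\Psi(H)x$ once the primes in $Q$ are reordered by $\Pi$, which does not affect their signs. Taking $V=\F_p$ and $H=B_0$, we see that $x$ is a frame for $Q$. Since $J^{-1}=-J$, we have $\aug(\Psi(H))=B_0$. If $H\equiv H'\pmod{I^m}$, then
\[
\Psi(H)-\Psi(H')\equiv\Pi\,(1\oplus-\mathbf J^{-1})\,(H-H')\,(1\oplus\mathbf J^{-1})\,\Pi\pmod{I^{m+1}},
\]
and the matrices $\Pi(1\oplus-\mathbf J^{-1})$ and $(1\oplus\mathbf J^{-1})\Pi$ are diagonal with entries $\pm1$. Hence
\[
\Theta_{ij}(u):=\pr_{\varepsilon_i\varepsilon_j}\bigl(\Psi(B_0+u)_{ij}-(B_0)_{ij}\bigr)\qquad(i>j)
\]
defines a triangular map on $\M_s(I)$.

\texttt{Step 5.} View the $\theta_{ij}$ in $\cO[W]$ through the first factor. By Proposition \ref{equi}, there is an assignment $a$ such that $a(\mathcal Z)$ generates $W$ and $\Theta_{ij}(g(a))=\theta_{ij}$ for all $i>j$. The homomorphism $\rho:=\mathrm{ev}_a\circ\tilde\varphi$ is branched along $Q$ and satisfies $\rho(G_K)=W$. Let $(K',\varphi',Q')$ be the $G$-configuration attached to $\rho$ and the reordered list $Q$ in \S\ref{sec-cover}. Then $\varphi'(G_{K'})=G$, and $F'$ is clean by Lemma \ref{clean}(3). By Lemma \ref{universal} and Proposition \ref{cover}, $x$ is a frame for $Q'$ with matrix
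\[
C=\Tr\bigl(\Psi(B_0+g(a))\bigr).
\]
Now $\Tr(B_0)=pB_0=A_0$, and $C_{ij}-(A_0)_{ij}$ lies in the $\varepsilon_i\varepsilon_j$-eigenspace of $c$ by Proposition \ref{frame}(2). As $\Tr$ commutes with $c$, for $i>j$ we conclude that
\[
C_{ij}-(A_0)_{ij}=\Tr\bigl(\Theta_{ij}(g(a))\bigr)=\Tr(\theta_{ij})=\theta_{ij}.\qedhere
\]
\end{proof}

\section{Shafarevich--Tate groups with prescribed structure}\label{sec5}

\subsection{Multiple $\Z_p$-extensions}

\begin{theorem}\label{approx}
Let $A^*$ be a balanced matrix over $\Lambda_r$ whose augmentation and signs form a shape of corank $e$, and let $n\geq1$. There are an anticyclotomic $\Z_p^r$-extension $K_\infty$ of some $K=kF$ and a balanced matrix $A'$ with the same signs such that
\[
A'\equiv A^*\pmod{\fa_n},\qquad X(K_\infty)\simeq\coker(A').
\]
For every surjection $\pi:\Z_p^r\to\Gamma$, the dual Selmer group over the corresponding tower is isomorphic to $\coker(\pi(A'))$.
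\end{theorem}

\begin{proof}
If $e=1$, we may replace $D$ with $-D$ to ensure that $\varepsilon_1=\varepsilon_E$. Apply Theorem \ref{main} at level $n$ to $G=G^-=(\Z/p^n\Z)^r$, the shape $\aug(A^*)$ and the classes $\theta_{ij}$ of $A^*_{ij}-\aug(A^*_{ij})$ in $\cO[G]=\Lambda_r/\fa_n$. The resulting matrix $C$ is alternating by Proposition \ref{frame}(3), so it is the reduction of $A^*$. In particular, $Q$ is minimal.

The map $\varphi$ is given by a cocycle in $(\Z/p^n\Z)^r(\eta)$. Since $F$ is clean, Lemma \ref{minus} lifts it successively to $(\Z/p^m\Z)^r(\eta)$ for all $m\geq n$, hence to $\Z_p^r(\eta)$. The induced map $G_K\to\Z_p^r$ is surjective because it is so modulo $p$. It cuts out an anticyclotomic $\Z_p^r$-extension, to which we apply Proposition \ref{present}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Choose $n$ with $\fa_n\subset\fa$ and combine Lemma \ref{normal} with Theorem \ref{approx}.
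\end{proof}

\subsection{Anticyclotomic towers}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Let $Y$ be regular and symplectic. Since $Y/(\gamma-1)Y$ is finite, Lemma \ref{normal} allows us to write $Y\simeq\coker(A)$, where $A$ is balanced and its augmentation and signs form a shape of corank $0$. Let $r$, $n$ and $A^*$ be given by Proposition \ref{hensel}. The augmentation and the signs of $A^*$ form a shape of corank $e$, so Theorem \ref{approx} provides a $\Z_p^{r+1}$-extension and a matrix $A'\equiv A^*\pmod{\fa_n}$. By Proposition \ref{hensel}, there is a surjection $\pi:\Z_p^{r+1}\to\Gamma$ with $\coker(\pi(A'))\simeq\Lambda^e\oplus Y$. The corresponding tower has the required property.

Conversely, let $K_\infty/K$ be any tower. Minimal lists exist, so Proposition \ref{present} shows that $X(K_\infty)\simeq\coker(A)$ with $A$ balanced. This proves the converse in Theorem \ref{thmA}. Suppose that $X(K_\infty)\simeq\Lambda\oplus Y$ with $Y$ regular. Then $\ker(A)\simeq\Hom_\Lambda(X(K_\infty),\Lambda)$ is free of rank $1$ and is generated by a unimodular vector $u$. It is stable under $u\mapsto D\iota(u)$, so we may assume that $D\iota(u)=\pm u$. If the $i$-th coordinate of $u$ is a unit, then this sign is $\varepsilon_i$. Replacing the $i$-th basis vector with $u$ and reordering transforms $A$ into $(0)\oplus A_1$ with $A_1$ balanced, and $Y\simeq\coker(A_1)$.

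Finally, if $X(K_\infty)$ is regular, then the $p^\infty$-Selmer groups over the finite layers are finite, as they inject into the invariants of $\Sel_{p^\infty}(E/K_\infty)$. Hence $E(K_\infty)\otimes\Q_p/\Z_p=0$ and $\Sel_{p^\infty}(E/K_\infty)=\Sha(E/K_\infty)[p^\infty]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Let the $f_i$ be as in the statement and write $\iota(f_i)=u_if_i$ with $u_i\in\Lambda^\times$. Since $\aug(f_i)\neq0$, we have $\aug(u_i)=1$. Thus $f_i+\iota(f_i)$ generates $(f_i)$, and we may assume that $\iota(f_i)=f_i$. The matrix $f_1J\oplus\dots\oplus f_lJ$ is then balanced with $D=1$ and has regular cokernel $\bigoplus_i(\Lambda/(f_i))^2$, so Theorems \ref{thmA} and \ref{thmB} give the second assertion.

If $Y\sim M\oplus M$ is regular and $M\sim M^\iota$, then $M\sim\bigoplus_i\Lambda/(f_i)$ with $f_1\mid\dots\mid f_l$. By uniqueness, the ideals $(f_i)$ are stable under $\iota$, so the second assertion applies. Conversely, for any tower $X(K_\infty)$ is the cokernel of a balanced matrix, hence is isomorphic to $X(K_\infty)^\iota$. Over the localization of $\Lambda$ at a prime of height $1$, the non-zero elementary divisors of an alternating matrix occur in pairs. Therefore $X(K_\infty)_{\mathrm{tors}}\sim M\oplus M$ with $M\sim M^\iota$.
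\end{proof}

\end{document}
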